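\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
\title[Superstrong approximation for tame Galois groups]
{On the failure of superstrong approximation for tamely ramified Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_S$ be the Galois group of the maximal tamely ramified extension of $\Q$
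unramified outside a finite set $S$. Ellenberg raised the question of whether such
groups satisfy superstrong approximation. We prove that they do not, in the sense that a
set which generates the finite quotients need not make them into expanders. The same
failure occurs in a class field tower. We do not decide whether some specially chosen
set expands, but we prove that this would force class numbers to grow subexponentially
as one exhausts the extension.
\end{abstract}
\maketitle

\section{Introduction}
The finite quotients of a linear group tend to be expanders as soon as they have a
chance to be. Bourgain and Gamburd \cite{BG} proved this for the reductions modulo
primes of any finite set generating a Zariski dense subgroup of $\mathrm{SL}_2(\Z)$, and
Salehi Golsefidy and Varj\'u \cite{SV} extended it to perfect algebraic groups. The
principle that generation implies expansion is called {\itshape superstrong
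approximation}. Ellenberg, Hall, and Kowalski \cite{EHK} applied it to the monodromy
groups of covers of curves, with consequences for gonality and rational points.

We use the following language. A finite subset $A$ of a profinite group $G$
{\itshape expands} if there is an $\epsilon>0$ for which
\begin{equation}\label{eq:gap}
\sum_{a\in A}\|a\xi-\xi\|^2\geq \epsilon\|\xi\|^2
\end{equation}
holds in every finite-dimensional continuous unitary representation of $G$ without
nonzero invariant vectors. Equivalently, the Cayley graphs of the finite quotients of
$G$ with respect to $A$ have a uniform spectral gap.

For a finite set $S$ of primes, let $\Q_S$ be the maximal extension of $\Q$ which is
tamely ramified at $S$ and unramified at all other finite primes, and put
$G_S=\Gal(\Q_S/\Q)$. This group is infinite for large $S$, by the theorem of Golod and
Shafarevich \cite{GS}. On the other hand, class field theory shows that all of its open
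subgroups have finite abelianization, as they must if any set is to expand. At the end of
his survey \cite{El}, Ellenberg raised the question of superstrong approximation for
such groups, and suggested that it should be reflected in a lower bound for heights in
$\Q_S$. Jha and Thangadurai \cite{JT}, who also report independent work of Chen, have
recently deduced that lower bound from a height inequality of OpenAI. Their deduction
does not involve expansion.

A Galois group comes with no preferred generators, so there are two assertions to
consider for a group $G$:
\begin{enumerate}
\item[(I)] $G$ is finitely generated, and every finite generating set expands;
\item[(II)] some finite subset of $G$ expands.
\end{enumerate}
The first is the analogue of superstrong approximation, and the second is weaker. That
expansion can depend on the generators of a finite group was discovered by Alon,
Lubotzky, and Wigderson \cite{ALW}, in answer to a question of Lubotzky and Weiss
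\cite{LW}. Their examples are semidirect products, which were studied further by
Meshulam and Wigderson \cite{MW}. Realizing such groups one at a time as Galois groups
says nothing about $G_S$, since the set of ramified primes must stay fixed. In the
opposite direction, Ershov \cite{Er} showed that Golod--Shafarevich groups have infinite
quotients with property (T).

Our first result disproves (I).

\begin{theorem}\label{thm_main}
\leavevmode
\begin{enumerate}
\item Let $p$ be an odd prime, and suppose that $S$ contains six primes congruent to $1$
modulo $p$ and one further odd prime. Then there is a Galois extension $L/\Q$ inside
$\Q_S$ whose Galois group has a finite generating set that does not expand.
Assertion {\rm (I)} is false for $G_S$.
\item For suitable $S$ one can choose $L$ so that, in addition, a second finite generating
set of $\Gal(L/\Q)$ does expand, and $L$ is everywhere unramified over a cyclic number
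field $K$. Assertion {\rm (I)} is false for the Galois groups over $K$ of the Hilbert
class field tower of $K$ and of its maximal unramified extension.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) applies to every $S$ containing $\{3,7,13,19,31,37,43\}$. We do not need to know
whether $G_S$ is finitely generated. If it is, we obtain a generating set that does not
expand, and if it is not, then no finite set expands. Part (2) shows that expansion can
depend on the generators even for an extension of bounded root discriminant.
\end{remark}

The idea is to begin with an infinite tame $p$-extension, with group $\Gamma$, in which
one prime $\ell$ splits completely. Each layer has so many places above $\ell$ and
$\infty$ that its ray class group has a copy of the regular representation over $\F_2$ as
a quotient. This use of split primes to produce large class groups goes back to Iwasawa
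\cite{Iw} and Hajir \cite{H}. It yields the quotient $\F_2[[\Gamma]]\rtimes\Gamma$ of
$G_S$, to which the methods of \cite{ALW, MW} apply.

Our second result is an obstruction to (II). We write $d(H)$ for the least number of
generators of $H$.

\begin{theorem}\label{thm_obstruction}
Let $G$ be a profinite group in which some finite set expands. For every $c>0$ there is an
open subgroup $N$ of $G$ such that every open subgroup $H\subseteq N$ satisfies
\begin{equation}\label{eq:sublinear}
\log|H^{\ab}|\leq c\,[G:H]\qquad\text{and}\qquad d(H)\leq c\,[G:H].
\end{equation}
\end{theorem}

To see what is gained here, suppose first that $G$ is abelian and that $|A|=k$. If $R$
is a positive integer and $G$ has more than $R^k$ characters, then two of them differ by
at most $2\pi/R$ at every point of $A$. Applying \eqref{eq:gap} to their ratio gives
$\epsilon\leq 4\pi^2k/R^2$, so $|G|$ is bounded in terms of $k$ and $\epsilon$. For general
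$G$, the same argument with induced characters gives the bound
\begin{equation}\label{eq:LW}
\log|H^{\ab}|\ll_{k,\epsilon}[G:H]
\end{equation}
of Lubotzky and Weiss \cite{LW}. The group $G_S$ always satisfies a bound of this shape.
Indeed, if $F\subseteq\Q_S$ has degree $n$ and $D$ is the product of the primes in $S$,
then $h_F\leq\zeta(2)^n|\Disc(F)|\leq(2D)^n$, and an abelian extension of $F$ inside $\Q_S$
has degree at most $(2D)^nh_F$. Theorem \ref{thm_obstruction} makes the constant in
\eqref{eq:LW} tend to zero, and so demands more than discriminant bounds provide.

\begin{corollary}\label{cor_class}
Let $\Omega/K$ be a Galois extension of a number field which contains the Hilbert class
field of each of its finite subextensions, such as $\Q_S/\Q$ or a Hilbert class field
tower. If $\Gal(\Omega/K)$ satisfies {\rm (II)}, then
\[
\lim_{n\to\infty}\frac{\log h_{F_n}}{[F_n:K]}=0
\]
for every tower of number fields $K\subseteq F_1\subseteq F_2\subseteq\cdots$ with union
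$\Omega$.
\end{corollary}

\begin{remark}
We have not been able to prove or disprove (II) for $G_S$. The layers of the
$p$-extension above do have abelian extensions of exponentially large degree in $L$, but
they exhaust neither $L$ nor $\Q_S$. In particular, Theorem \ref{thm_main}(2) shows that
\eqref{eq:sublinear} need not hold for all $H$ of large index.
\end{remark}

\begin{remark}
Theorem \ref{thm_obstruction} also applies to the profinite completion of a finitely
generated group $\Lambda$ with property (T) or $(\tau)$. It gives
$\log|H_1(\Lambda_n,\Z)|=o([\Lambda:\Lambda_n])$ along every descending chain that is
cofinal among the subgroups of finite index. The closest earlier result that we know is
due to Lackenby \cite{La}, who showed that an abelian $p$-series whose successive
quotients have rank linear in the index rules out $(\tau)$. Our theorem also covers
abelianizations that are large but have small rank.
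\end{remark}

Throughout, generation in a profinite group means topological generation, homomorphisms
are continuous, and $\mu$ denotes Haar probability measure. For a number field $F$ we
write $\calO_F$ for its ring of integers and $h_F$ for its class number.

Section \ref{sec_background} collects the facts that we quote. Theorem \ref{thm_main} is
proved in Section \ref{sec_main}, and Theorem \ref{thm_obstruction} and Corollary
\ref{cor_class} in Section \ref{sec_obstruction}.

\section{Background on expansion and tame $p$-extensions}\label{sec_background}
It is enough to check \eqref{eq:gap} on nontrivial irreducible representations, and the
image of an expanding set in a quotient group expands. An expanding set generates $G$.
For otherwise it lies in a proper open subgroup $H$, and fixes a nonzero function of mean
zero on $G/H$.

Gasch\"utz's lemma \cite[Proposition 2.5.4]{RZ} states that if a profinite group can be
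generated by $k$ elements, then every generating $k$-tuple of a quotient lifts to a
generating $k$-tuple of the group. Since a tuple may be padded with copies of the identity,
we obtain the following.

\begin{lemma}\label{lem:quotient}
If a quotient of $G$ has a finite generating set that does not expand, then {\rm (I)} is
false for $G$.
\end{lemma}

Let $p$ be an odd prime and let $q_1,\dots,q_d$ be distinct primes congruent to $1$ modulo
$p$. Let $P$ be the Galois group of the maximal pro-$p$ extension of $\Q$ unramified
outside the $q_i$. This extension is tame. By results of Shafarevich and Koch
\cite[\S 11.4]{K}, $P$ is the quotient of the free pro-$p$ group $\mathcal F$ on
$x_1,\dots,x_d$ by $d$ relators lying in the Frattini subgroup $\Phi(\mathcal F)$, and
$x_i$ maps to a generator of an inertia group at $q_i$. The quotient $P/\Phi(P)$
corresponds to the compositum of the subfields of degree $p$ of the fields
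$\Q(\zeta_{q_i})$.

We use the Golod--Shafarevich theorem in the following form (see \cite[\S 7.7]{K}). A
quotient of $\mathcal F$ by $r_2$ relators in $\Phi(\mathcal F)$ and $r_3$ relators in
$[[\mathcal F,\mathcal F],\mathcal F]$ is infinite provided that
\begin{equation}\label{eq:GS}
1-dt+r_2t^2+r_3t^3<0\quad\text{for some }t\in(0,1).
\end{equation}
As in the work of Hajir, Maire, and Ramakrishna \cite{HMR}, we will use the room in this
inequality to impose extra relations on $P$.

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}
Let $\Gamma$ be an infinite finitely generated pro-$p$ group, with $p$ odd. Fix open normal
subgroups $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ with trivial intersection, and
put
\[
Q_n=\Gamma/\Gamma_n,\qquad M=\F_2[[\Gamma]]=\varprojlim\F_2[Q_n],\qquad W=M\rtimes\Gamma,
\]
where $\Gamma$ acts by left multiplication. Thus $W$ is the inverse limit of the groups
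$W_n=\F_2[Q_n]\rtimes Q_n$. We first realize $W$ as a Galois group.

\begin{proposition}\label{prop:realize}
Let $F_\infty/\Q$ be a Galois extension with group $\Gamma$, in which an odd prime $\ell$
splits completely. There is a Galois extension $L/\Q$ containing $F_\infty$, with group
$W$, such that $L/F_\infty$ has group $M$ and is unramified at all finite primes not
above $\ell$.
\end{proposition}

\begin{proof}
Fix $n$, write $Q=Q_n$, and let $F$ be the fixed field of $\Gamma_n$. As $|Q|$ is odd, $F$
is totally real and $\F_2[Q]$ is semisimple. Let $C$ be the ray class group of $F$ modulo
$\ell$ and all the real places. It contains the cokernel $Y$ of the map
\begin{equation}\label{eq:ray}
\calO_F^\times\longrightarrow(\calO_F/\ell)^\times\times\{\pm1\}^{[F:\Q]}.
\end{equation}
The group $Q$ acts simply transitively on the primes above $\ell$ and on the real places.
Hence the right side of \eqref{eq:ray}, modulo squares, is isomorphic to $\F_2[Q]^2$. By
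Dirichlet's theorem, the character of the lattice $\calO_F^\times/\{\pm1\}$ is the regular
character minus the trivial one. The unit $-1$ restores the trivial constituent, so the
left side modulo squares is isomorphic to $\F_2[Q]$. It follows that $Y/2Y$ contains a
copy of $\F_2[Q]$.

For any finite $\Z[Q]$-module $Z$, the kernel $Z[2]$ and cokernel $Z/2Z$ of multiplication
by $2$ have the same composition factors, and are therefore isomorphic. So $\F_2[Q]$
embeds successively in $Y[2]$, in $C[2]$, and in $C/2C$, and hence is a quotient of $C$.
The corresponding class field is Galois over $\Q$, and its group is $W_n$ by the
Schur--Zassenhaus theorem.

Let $\mathcal E_n$ be the set of surjections $\Gal(\overline\Q/\Q)\to W_n$ which lift the
given map to $Q_n$, and under which the inertia groups at all finite primes other than
$\ell$ have images of odd order. We have just shown that $\mathcal E_n$ is nonempty, and
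it is finite by Hermite's theorem. Composition with $W_{n+1}\to W_n$ maps
$\mathcal E_{n+1}$ to $\mathcal E_n$. The inverse limit of these sets is thus nonempty, and
any of its elements defines the required field $L$.
\end{proof}

Let $\delta$ be the element $1$ of the ring $\F_2[[\Gamma]]$, regarded as an element of
$M\subset W$.

\begin{lemma}\label{lem:nogap}
If $A_0$ is a finite generating set of $\Gamma$, then $B=A_0\cup\{\delta\}$ generates $W$
and does not expand.
\end{lemma}

\begin{proof}
The $\Gamma$-translates of $\delta$ span each $\F_2[Q_n]$, so $B$ generates. Let $W_n$ act
on a Hilbert space with orthonormal basis $(e_x)_{x\in Q_n}$, where $\gamma\in Q_n$ sends
$e_x$ to $e_{\gamma x}$ and $v=\sum v_xx\in\F_2[Q_n]$ sends $e_x$ to $(-1)^{v_x}e_x$. There
is no nonzero invariant vector. The vector $\xi_n=\sum_xe_x$ is fixed by $A_0$, and
\begin{equation}\label{eq:almost}
\|\delta\xi_n-\xi_n\|^2=4,\qquad\|\xi_n\|^2=|Q_n|\longrightarrow\infty.
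\end{equation}
This is incompatible with \eqref{eq:gap}.
\end{proof}

For part (2) we also need two sources of expansion. The first is a case of a criterion of
Ershov and Jaikin-Zapirain \cite{EJ}, and we include the short proof.

\begin{lemma}\label{lem:EJ}
Suppose that $p>64$ and that $\Gamma$ is generated by finite abelian subgroups
$E_1,\dots,E_9$, any two of which generate a nilpotent group of class at most two. Then
$E_1\cup\dots\cup E_9$ expands in $\Gamma$.
\end{lemma}

\begin{proof}
In a unitary representation of $\Gamma$, let $\pi_i$ be the operator of averaging over
$E_i$, and put $\Delta_i=1-\pi_i$. Fix $i\neq j$, and consider a nontrivial irreducible
constituent for the group $\langle E_i,E_j\rangle$. On it, $x\in E_i$ and $y\in E_j$
satisfy $xy=\omega(x,y)yx$ for a bicharacter $\omega$. If $\omega=1$, the constituent is a
nontrivial character and $\pi_i\pi_j=0$. Otherwise, the identity
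$\pi_iy\pi_i=\omega(x,y)\pi_iy\pi_i$ shows that $\pi_iy\pi_i=0$ for all $y$ outside a
proper subgroup of $E_j$, so that $\|\pi_i\pi_j\pi_i\|\leq1/p$. In either case
\[
\|\pi_i+\pi_j\|\leq1+\|\pi_i\pi_j\|\leq1+p^{-1/2}.
\]

On trivial constituents $\Delta_i+\Delta_j$ vanishes. Every nonzero eigenvalue of
$\Delta_i+\Delta_j$ is therefore at least $1-p^{-1/2}$, which gives
\[
\Delta_i\Delta_j+\Delta_j\Delta_i=(\Delta_i+\Delta_j)^2-(\Delta_i+\Delta_j)
\geq-p^{-1/2}(\Delta_i+\Delta_j).
\]
Summing over pairs, we find that $\Delta=\sum_i\Delta_i$ satisfies
$\Delta^2\geq(1-8p^{-1/2})\Delta$. If there are no nonzero invariant vectors then $\Delta$
is invertible, and so $\Delta\geq1-8p^{-1/2}>0$. The lemma follows because
$2|E_i|\langle\Delta_i\xi,\xi\rangle=\sum_{a\in E_i}\|a\xi-\xi\|^2$.
\end{proof}

The second follows the method of \cite{ALW} and \cite{MW}: there are few representations
of each dimension, so that a bounded number of random elements deals with all of them.

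\begin{lemma}\label{lem:random}
If some finite set expands in $\Gamma$, then some finite set expands in $W$.
\end{lemma}

\begin{proof}
Define the {\itshape rank} of a nonzero homomorphism $f:M\to\F_2$ to be the dimension of
the span of the maps $v\mapsto f(\gamma v)$, for $\gamma\in\Gamma$. We begin by counting
the $f$ of rank $r$. Such an $f$ factors through a quotient module of $M$ of dimension
$r$. It is determined by the action $\Gamma\to\GL_r(\F_2)$ on this module, the image of
$\delta$, and a linear form. We may choose the basis so that $\Gamma$ maps into a fixed
Sylow $p$-subgroup. If $e$ is the order of $2$ modulo $p$, then $2^{ej}-1$ and $(2^e-1)j$
have the same $p$-part, so this Sylow subgroup has order at most
$2^rp^{r/(p-1)}\leq4^r$. Consequently there are at most $4^{(d(\Gamma)+1)r}$ homomorphisms
of rank $r$.

Choose $v_1,\dots,v_s\in M$ independently at random, and put
\[
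w(f)=\frac1s\sum_{j=1}^s\mu\{\gamma\in\Gamma:f(\gamma v_j)=1\}.
\]
Given $f$ of rank $r$, pick $\gamma_1,\dots,\gamma_r$ so that the forms
$v\mapsto f(\gamma_iv)$ are linearly independent. For each $\gamma$, the $rs$ bits
$f(\gamma_i\gamma v_j)$ are then independent and uniform. Let $y(\gamma)$ be the proportion
of them equal to $1$. Hoeffding's inequality shows that $y(\gamma)<1/4$ with probability
at most $e^{-rs/8}$. The mean of $y$ over $\Gamma$ is $w(f)$, so if $w(f)<1/8$ then $y<1/4$
on at least half of $\Gamma$. By Markov's inequality, this has probability at most
$2e^{-rs/8}$. For large $s$ we have
\[
\sum_{r\geq1}2\cdot4^{(d(\Gamma)+1)r}e^{-rs/8}<1,
\]
and we may therefore fix $v_1,\dots,v_s$ with $w(f)\geq1/8$ for all $f\neq0$.

Suppose that $A_0$ expands in $\Gamma$ with constant $\epsilon$, and let
$A=A_0\cup\{v_1,\dots,v_s\}$. The nontrivial irreducible representations of $W$ on which
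$M$ acts trivially are handled by $A_0$. Any other nontrivial irreducible representation
has no nonzero $M$-invariant vector, as $M$ is normal. Take a unit vector $\xi$ in it, and
write $\eta^2=\sum_{a\in A}\|a\xi-\xi\|^2$. The distance from $\xi$ to the space of
$\Gamma$-invariant vectors is at most $\eta\epsilon^{-1/2}$. So each $\gamma\in\Gamma$
moves $\xi$ by at most $2\eta\epsilon^{-1/2}$, and each conjugate
$\gamma v_j\gamma^{-1}\in W$ moves it by at most $(1+4\epsilon^{-1/2})\eta$. Decomposing
$\xi=\sum_{f\neq0}\xi_f$ according to the characters $(-1)^f$ of $M$, we get
\[
(1+4\epsilon^{-1/2})^2\eta^2\geq
\frac1s\sum_{j=1}^s\int_\Gamma\|\gamma v_j\gamma^{-1}\xi-\xi\|^2\,d\mu(\gamma)
=4\sum_{f\neq0}w(f)\|\xi_f\|^2\geq\frac12.
\]
Thus $A$ expands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We make a different choice of $\Gamma$ for each part.

{\bf Part (1).} Let $q_1,\dots,q_6$ and $\ell$ be the given primes. Form $P$ as in Section
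\ref{sec_background}, and let $\Gamma$ be its quotient by the closed normal subgroup
generated by a Frobenius element at $\ell$. If this element lies in $\Phi(P)$, then
$\Gamma$ has a presentation with $(d,r_2,r_3)=(6,7,0)$. If it does not, we can eliminate a
generator and obtain a presentation with $(d,r_2,r_3)=(5,6,0)$. In both cases
\eqref{eq:GS} holds at $t=2/5$, so $\Gamma$ is infinite.

Proposition \ref{prop:realize} now gives a field $L$ with group $W$. It is unramified
outside the $q_i$ and $\ell$. Its inertia groups are pro-$p$ at the $q_i$ and pro-$2$ at
$\ell$, so $L\subseteq\Q_S$. Lemmas \ref{lem:nogap} and \ref{lem:quotient} complete the
proof.

{\bf Part (2).} Take $p=67$ and $d=117$, choose distinct primes $q_1,\dots,q_d$ congruent
to $1$ modulo $p$, and choose a prime $\ell\equiv-1\pmod{4q_1\cdots q_d}$. A Frobenius
element at $\ell$ lies in $\Phi(P)$, because $\ell$ is a $p$th power modulo each $q_i$.
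Divide $x_1,\dots,x_d$ into nine blocks $X_1,\dots,X_9$ of thirteen generators each.
Following \cite{Er, EJ} in the choice of commutators, let $\Gamma$ be the quotient of $P$
by the following relators:
\begin{itemize}
\item a Frobenius element at $\ell$, and the powers $x_1^p,\dots,x_d^p$;
\item $[x,y]$, for each pair of generators in the same block;
\item $[[x,y],z]$, for $i<j$, $x\in X_i$, $y\in X_j$, and $z\in X_i\cup X_j$.
\end{itemize}
Including the relators of $P$, we have
\[
r_2=117+1+117+9\binom{13}{2}=937,\qquad r_3=36\cdot13^2\cdot26=\frac{78^3}{3}.
\]
At $t=1/78$ the left side of \eqref{eq:GS} is
$1-\frac32+\frac{937}{6084}+\frac13<0$. Hence $\Gamma$ is infinite, and as before we obtain
a tame extension $L/\Q$ with group $W$, and a generating set $B$ that does not expand. The
subgroups $E_i=\langle X_i\rangle$ of $\Gamma$ satisfy the hypotheses of Lemma
\ref{lem:EJ}. By Lemma \ref{lem:random}, some finite subset of $W$ expands, and in
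particular generates.

Consider the surjection $W\to\Z/2\Z\times\Z/p\Z$ given by the augmentation on $M$ and by
$x_i\mapsto1$ on $\Gamma$. Let $W'$ be its kernel, and $K$ the fixed field of $W'$, which
is cyclic of degree $134$. The quadratic subfield of $K$ is unramified at the finite primes
other than $\ell$, so it is $\Q(\sqrt{-\ell})$. An inertia group of $W$ at $q_i$ maps
isomorphically onto a conjugate of $\langle x_i\rangle$, which has order $p$. An inertia
group at $\ell$ is a procyclic subgroup of $M$, and so has order at most $2$. Thus all
inertia groups, and the groups generated by complex conjugations, inject into $W/W'$. This
means that $L/K$ is everywhere unramified. Being prosolvable, it lies in the Hilbert class
field tower of $K$.

Finally, let $\Lambda$ be the abstract group generated by $B$. Then $\Lambda\cap W'$ is
dense in $W'$, and it has a finite generating set $B'$ because it has finite index in
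$\Lambda$. By \eqref{eq:almost}, the elements of $B'$ move the vectors $\xi_n$ by a bounded
amount. For $n\geq1$ the representation containing $\xi_n$ has no nonzero $W'$-invariant
vector, since the image of $W'$ contains every element of $\F_2[Q_n]$ of even weight. So
$B'$ does not expand in $W'=\Gal(L/K)$, and Lemma \ref{lem:quotient} gives the last
assertion.
\end{proof}

\section{Proof of Theorem \ref{thm_obstruction}}\label{sec_obstruction}
Let $A$ expand in $G$ with constant $\epsilon$, and put $k=|A|$. In this section $U$ and
$V$ always denote nonempty subsets of $G$ that are both open and closed. Define
\[
\partial U=\frac1k\sum_{a\in A}\mu\{g\in U:ag\notin U\},\qquad
\phi(U)=\frac{\partial U}{\mu(U)}.
\]
Applying \eqref{eq:gap} to the function $1_U-\mu(U)$ on a finite quotient of $G$ gives
$2k\,\partial U\geq\epsilon\mu(U)(1-\mu(U))$, and hence
\begin{equation}\label{eq:cheeger}
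\phi(U)\geq\frac{\epsilon}{4k}\qquad\text{whenever }\mu(U)\leq\frac12.
\end{equation}

Assume that the theorem is false for some $c>0$, so that every open subgroup of $G$
contains an open subgroup violating \eqref{eq:sublinear}. We will contradict
\eqref{eq:cheeger} by alternating two operations. The first makes a small set smaller at
almost no cost in $\phi$. The second restores its size and decreases $\phi$ by a definite
factor. Repeated improvement in finite covers is also the strategy of \cite{La}, and
unions of independent random sets are used to a related end by Hutchcroft and Pete
\cite{HP}.

For the first operation we apply the pigeonhole argument behind \eqref{eq:LW} only to the
edges that start in $U$. There are few of these, so the approximation is very accurate.

\begin{lemma}\label{lem:thin}
There is a $\beta_0\in(0,1/2]$ such that, for every $U$ with $\mu(U)\leq\beta_0$, there is
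a $V$ with
\[
\mu(V)\leq\tfrac23\mu(U),\qquad\phi(V)\leq\phi(U)+\mu(U)^2.
\]
\end{lemma}

\begin{proof}
Put $u=\mu(U)$ and $R=\lfloor e^{c/(ku)}\rfloor$. We take $\beta_0$ so small that
$u\leq\beta_0$ implies $ku\leq c$ and $2/R\leq u^2$.

Choose an open subgroup $H$ which violates \eqref{eq:sublinear} and satisfies $UH=U$, and
let $m=[G:H]$. Fix coset representatives, and write each $g\in G$ as $\sigma(g)h(g)$, where
$\sigma(g)$ represents $gH$ and $h(g)\in H$. Then
\begin{equation}\label{eq:cocycle}
h(ag)=z(a,g)h(g),\qquad z(a,g)=\sigma(ag)^{-1}a\sigma(g)\in H.
\end{equation}
The element $z(a,g)$ depends only on $a$ and $gH$, as does the condition $ag\in U$. In
particular, the set $Z=\{z(a,g):a\in A,\ g\in U\}$ has at most $kum$ elements.

{\bf Many generators.} If $d(H)>cm$, then $Z$ lies in a proper open subgroup $H'$ of $H$.
Let $V=\{g\in U:h(g)\in H'\}$, which occupies the proportion $1/[H:H']$ of each coset in
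$U$. By \eqref{eq:cocycle}, an element $g\in V$ satisfies $ag\in V$ exactly when
$ag\in U$. Hence $\phi(V)=\phi(U)$ and $\mu(V)\leq u/2$.

{\bf Large abelianization.} Otherwise $H$ has more than $e^{cm}\geq R^{|Z|}$ characters
with values in $\R/\Z$. Cut $\R/\Z$ into $R$ equal arcs. Two of the characters take each
element of $Z$ into the same arc, so their difference is a nonzero character $\chi$ whose
values on $Z$ are within $1/R$ of $0$. For $t\in\R/\Z$ put
\[
V_t=\{g\in U:\chi(h(g))\in t+[0,\tfrac12)\}.
\]
On each coset of $H$, the function $\chi(h(g))$ is equidistributed in a finite subgroup of
$\R/\Z$ of order at least $2$. Therefore $u/3\leq\mu(V_t)\leq2u/3$ for every $t$.

Each $g\in U$ belongs to $V_t$ for half of the values of $t$. If also $ag\in U$, then by
\eqref{eq:cocycle} the set of $t$ with $g\in V_t$ and $ag\notin V_t$ has measure at most
$1/R$. It follows that
\[
\int_{\R/\Z}\mu(V_t)\,dt=\frac u2,\qquad
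\int_{\R/\Z}\partial V_t\,dt\leq\frac{\partial U}{2}+\frac uR,
\]
and so $\phi(V_t)\leq\phi(U)+2/R$ for some $t$.
\end{proof}

\begin{lemma}\label{lem:thick}
If $\beta\leq1/2$ and $\mu(V)\leq\beta/4$, then there is a $U$ with $\mu(U)\leq\beta$ and
$\phi(U)\leq e^{-\beta/4}\phi(V)$.
\end{lemma}

\begin{proof}
Put $v=\mu(V)$ and $n=\lfloor\beta/v\rfloor$, so that $(n-1)v\geq\beta/2$. Let
$U=Vg_1\cup\dots\cup Vg_n$, where the $g_j$ are independent random elements of $G$. We
always have $\mu(U)\leq\beta$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:size}
\mathbb E\,\mu(U)=1-(1-v)^n=v\sum_{i=0}^{n-1}(1-v)^i\geq nv(1-v)^{(n-1)/2}.
\end{equation}
For $a\in A$ let $b_a=\mu(V\setminus a^{-1}V)$. Given $g\in G$, the probability that
$g\in U$ and $ag\notin U$ is
\[
(1-v)^n-(1-v-b_a)^n\leq nb_a(1-v)^{n-1}.
\]
Averaging over $g$ and $a$, we obtain $\mathbb E\,\partial U\leq n(1-v)^{n-1}\partial V$.
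Comparison with \eqref{eq:size} shows that some choice of the $g_j$ has
\[
\phi(U)\leq(1-v)^{(n-1)/2}\phi(V)\leq e^{-\beta/4}\phi(V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_obstruction}]
The theorem is trivial for finite groups, so $G$ is infinite and has open subgroups of
arbitrarily small measure. For $0<\beta\leq\beta_0$, let $\phi_\beta$ be the infimum of
$\phi(U)$ over all $U$ with $\mu(U)\leq\beta$. Starting from any such $U$, four
applications of Lemma \ref{lem:thin} give a $V$ with
\[
\mu(V)\leq(2/3)^4\beta<\beta/4,\qquad\phi(V)\leq\phi(U)+4\beta^2.
\]
Lemma \ref{lem:thick} then shows that $\phi_\beta\leq e^{-\beta/4}(\phi_\beta+4\beta^2)$,
and therefore
\[
\phi_\beta\leq\frac{4\beta^2}{e^{\beta/4}-1}\leq16\beta.
\]
This contradicts \eqref{eq:cheeger} once $\beta<\epsilon/(64k)$.
\end{proof}

It remains to deduce the statement about class numbers.

\begin{proof}[Proof of Corollary \ref{cor_class}]
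Let $G=\Gal(\Omega/K)$ and $H_n=\Gal(\Omega/F_n)$. The Hilbert class field of $F_n$ lies in
$\Omega$, so $h_{F_n}\leq|H_n^{\ab}|$. Given $c>0$, take $N$ as in Theorem
\ref{thm_obstruction}. Since the $F_n$ exhaust $\Omega$, we have $H_n\subseteq N$ for all
large $n$, and then $\log h_{F_n}\leq c\,[F_n:K]$.
\end{proof}

\end{document}
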